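# Algebraic Convergence Rates for Sparse Optimal Control of Reaction-Diffusion Systems with Vanishing Tikhonov Parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sparse optimal control of the Schlögl and FitzHugh-Nagumo models as the Tikhonov parameter $\nu$ tends to zero. Second-order optimality conditions are known to give the rate $o(\nu^{1/2})$ for the states, and a linear rate has been conjectured. First, we bound the error by a modulus of continuity of the unregularized control. Second, we prove that this modulus is of Hölder type whenever the desired trajectory is piecewise smooth. This gives the rates $\nu^{1/2+\theta}$ for the states and $\nu^\theta$ for the controls, with $\theta>0$, without a source condition or an assumption on the switching set. Third, we show that a nondegenerate spatial junction with a singular region limits the rate to $\nu^{5/8}$. The conjecture therefore fails, even for a constant desired trajectory.

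## Introduction

Fronts, pulses, and spiral waves in reaction-diffusion systems can be steered by distributed forcing [1]. Optimal control selects the forcing $f$ that keeps the state $u_f$ closest to a desired trajectory $u_d$ in the space-time cylinder $Q=\Omega\times(0,T)$. A standard objective is

$$
J_\nu(f)=\tfrac12\|u_f-u_d\|^2_{L^2(Q)}+\tfrac{c_T}2\|u_f(T)-u_T\|^2_{L^2(\Omega)}+\tfrac\nu2\|f\|^2_{L^2(Q)}+\kappa\|f\|_{L^1(Q)},
\tag{1}
$$

minimized under pointwise bounds on $f$. The last term localizes the control. The Tikhonov term stabilizes computations but changes the solution.

Casas, Ryll, and Tröltzsch [2,3] showed that second-order sufficient conditions imply $\|u_\nu-\bar u\|_{L^2(Q)}=o(\sqrt\nu)$, where $u_\nu$ and $\bar u$ are the regularized and unregularized optimal states. Ryll, Löber, Martens, Engel, and Tröltzsch [4] discussed this estimate for traveling waves. They observed the order $\nu$ numerically and, following Ref. [3], suggested that it can be proved.

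The better rates known so far require more information about the unknown optimal control. One approach combines a source condition with a bound on the measure of the set where the adjoint state is close to a switching value. It was developed for linear equations in Refs. [5,6] and for semilinear elliptic equations, including sparse control, in Ref. [7]. These works also show that a linear rate forces a source condition on the singular set [6,7]. Another approach assumes growth of the objective in terms of the $L^1$-distance of the controls [8,9]. Under the usual second-order conditions alone, to our knowledge, no exponent above $1/2$ is known for the states and no rate is known for the controls.

We replace the additional hypotheses on the solution by smoothness of the given data. Our main result, Theorem 2, is

$$
\|u_\nu-\bar u\|_{L^2(Q)}\le C\nu^{1/2+\theta},\qquad \|f_\nu-\bar f\|_{L^2(Q)}\le C\nu^{\theta}.
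$$

The exponent $\theta>0$ depends only on the dimension and on a Hölder exponent of the data. Bang-bang, vanishing, and singular parts of $\bar f$ may be arranged in any way. The proof treats the optimality system as a fourth-order free boundary problem.

In Sect. 1, we state the problem, reduce the error estimate to the regularity of $\bar f$, and show that smoothness of $u_d$ is needed. Section 2 proves the main result. In Sect. 3, we show that $\theta$ cannot exceed $1/8$, which disproves the linear rate. Section 4 summarizes what remains open.

## 1 Sparse Optimal Control

### 1.1 The Control Problem

Let $\Omega\subset\mathbb R^N$, $N\le3$, be a bounded Lipschitz domain, and put $H=\partial_t-\Delta$ and $H^*=-\partial_t-\Delta$. The FitzHugh-Nagumo system reads

$$
Hu+R(u)+\alpha v=f,\qquad \partial_tv+\beta v-\gamma u+\delta=0,
\tag{2}
$$

with homogeneous Neumann conditions for $u$ and bounded initial states $u_0,v_0$. Here $R$ is a cubic polynomial with leading coefficient one, and $\beta\ge0$. The case $\alpha=0$ is the Schlögl model. For bounded $u_d,u_T$ and $c_T,\kappa,\nu\ge0$, we minimize $J_\nu$ over

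$$
\mathcal F_{\rm ad}=\{f\in L^\infty(Q):f_a\le f\le f_b\},\qquad f_a<0<f_b .
$$

Minimizers exist, and the states and adjoint states are bounded uniformly on $\mathcal F_{\rm ad}$ [2]. Unlabeled norms are $L^2$-norms, and $c,C$ are positive constants.

We eliminate the inhibitor by the operator $\mathcal My(t)=\alpha\gamma\int_0^te^{-\beta(t-s)}y(s)\,ds$. For two admissible controls $\bar f$ and $f=\bar f+h$, the difference $y=u_f-\bar u$ solves

$$
Hy+qy+\mathcal My=h,\qquad y(0)=0,
\tag{3}
$$

with a uniformly bounded coefficient $q$. For equations of this form, Gronwall's inequality gives

$$
\sup_t\|y(t)\|\le C\|h\|_{L^1(0,T;L^2(\Omega))}.
\tag{4}
$$

For $z=(x,t)$, let $K_r(z)=z+(-r,r)^N\times(-r^2,r^2)$ be the parabolic cube of radius $r$, and let $K_r=K_r(0)$. Hölder and Lipschitz norms refer to the corresponding parabolic distance. The mean oscillation of a function $g$ on a cube $K$ is

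$$
\operatorname{osc}(g,K)=\inf_{c\in\mathbb R}\frac1{|K|}\int_K|g-c| .
$$

We use the standard interior $W^{2,1}_q$ and Schauder estimates for the heat operator [10].

### 1.2 First-Order Optimality Conditions

The adjoint state associated with $f$ solves the Neumann problem

$$
H^*\varphi+R'(u_f)\varphi+\mathcal M^*\varphi=u_f-u_d,\qquad \varphi(T)=c_T(u_f(T)-u_T).
\tag{5}
$$

A local solution for $\nu>0$ satisfies [2]

$$
f_\nu=\operatorname{Proj}_{[0,f_b]}\Big(\frac{-\varphi_\nu-\kappa}{\nu}\Big)+\operatorname{Proj}_{[f_a,0]}\Big(\frac{-\varphi_\nu+\kappa}{\nu}\Big).
\tag{6}
$$

For a local solution $\bar f$ with $\nu=0$, the value $\bar f(z)$ minimizes $s\mapsto\bar\varphi(z)s+\kappa|s|$ over $[f_a,f_b]$ for almost every $z$. To treat all switches at once, we call each of the following triples $(p,f_-,f_+)$ a *branch*:

- for $\kappa>0$, the triple $(-\bar\varphi-\kappa,0,f_b)$, valid where $\bar\varphi<\kappa$;
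- for $\kappa>0$, the triple $(-\bar\varphi+\kappa,f_a,0)$, valid where $\bar\varphi>-\kappa$;
- for $\kappa=0$, the triple $(-\bar\varphi,f_a,f_b)$, valid everywhere.

Where a branch is valid,

$$
f_-\le\bar f\le f_+,\qquad \bar f=f_\pm\ \text{ on }\{\pm p>0\}.
\tag{7}
$$

The set $\{p=0\}$ may have positive measure. The control is then called *singular* there.

Testing Eq. (5) with $y$ gives the exact expansion

$$
J_0(f)-J_0(\bar f)=\int_Q\big[\bar\varphi h+\kappa(|f|-|\bar f|)\big]+\int_Q\Big(\frac a2-\bar\varphi y\Big)y^2+\frac{c_T}2\|y(T)\|^2,
\tag{8}
$$

where $a:=1-R''(\bar u)\bar\varphi$. The first integrand is nonnegative. It equals $-ph$ wherever a branch is valid and $f_-\le f\le f_+$.

### 1.3 Second-Order Conditions and the Regularization Error

We assume quadratic growth with respect to the state.

**(G)** There are $\mu,\varepsilon_0>0$ such that $J_0(f)\ge J_0(\bar f)+\mu\|u_f-\bar u\|^2$ for all $f\in\mathcal F_{\rm ad}$ with $\|f-\bar f\|\le\varepsilon_0$.

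This is the conclusion of the second-order sufficient conditions in Ref. [3]; see also Ref. [11]. We need nothing else from those conditions. From now on, $f_\nu$ is any minimizer of $J_\nu$ over the controls appearing in (G), and $u_\nu$ is its state.

With $Q_r=\{z:K_r(z)\subset Q\}$, define

$$
\omega(r)=r+\int_{Q_r}\operatorname{osc}(\bar f,K_r(z))\,dz .
$$

We always have $\omega(r)\to0$ as $r\to0$. If $\bar f\in BV(Q)$, then $\omega(r)\le Cr$.

**Theorem 1.** *Under (G), for small $\nu>0$,*

$$
\|u_\nu-\bar u\|^2+c_T\|(u_\nu-\bar u)(T)\|^2+\nu\|f_\nu-\bar f\|^2\le C\nu\,\omega(\nu^{1/4}).
$$

*In particular, $\|u_\nu-\bar u\|\le C\nu^{5/8}$ if $\bar f\in BV(Q)$.*

The proof follows the idea of approximate source conditions [12].

*Proof.* Let $h=f_\nu-\bar f$ and $y=u_\nu-\bar u$. By Eq. (8) and (G), the difference $J_0(f_\nu)-J_0(\bar f)$ controls both $\|y\|^2$ and $c_T\|y(T)\|^2$. Hence $J_\nu(f_\nu)\le J_\nu(\bar f)$ implies

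$$
c\big(\|y\|^2+c_T\|y(T)\|^2\big)+\tfrac\nu2\|h\|^2\le-\nu\int_Q\bar fh .
$$

Let $\eta_r$ be a parabolically scaled mollifier supported in $K_{r/2}$. For $z\in Q_r$, the quantities $r|\nabla(\eta_r*\bar f)(z)|$, $r^2|H^*(\eta_r*\bar f)(z)|$, and the mean of $|\bar f-\eta_r*\bar f|$ over $K_{r/2}(z)$ are at most $C\operatorname{osc}(\bar f,K_r(z))$.

Multiply $\eta_r*\bar f$ by a cutoff at scale $r$ that is supported in $Q_r$ and equals one on $Q_{3r}$. Since $\bar f$ is bounded and $|Q\setminus Q_{3r}|\le Cr$, the product $g$ satisfies

$$
\|\bar f-g\|^2+r^4\|H^*g\|^2+r^4\|g\|^2\le C\omega(r).
$$

By Eq. (3), $\int gh=\int y\,(H^*g+qg+\mathcal M^*g)$. Thus

$$
\nu\Big|\int_Q\bar fh\Big|\le C\nu\,\omega(r)^{1/2}\big(\|h\|+r^{-2}\|y\|\big).
$$

Choose $r=\nu^{1/4}$ and apply Young's inequality. ∎

In particular, $f_\nu\to\bar f$. For small $\nu$, the control $f_\nu$ is therefore a local solution and satisfies Eq. (6).

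### 1.4 Example 1: A Desired Trajectory with No Algebraic Gain

Take $\alpha=c_T=0$, $\Omega=(0,1)$, $T=4$, and $u_0=0$. Let $\zeta:[0,4]\to[0,1]$ be smooth, with $\zeta=1$ on $[0,\pi]$ and $\zeta(4)=0$. For any $\bar f$ with values in $[0,f_b]$ that vanishes for $t>\pi$, set

$$
\bar\varphi=-\kappa\zeta(t),\qquad u_d=\bar u-H^*\bar\varphi-R'(\bar u)\bar\varphi .
\tag{9}
$$

The first-order conditions hold. For small $\kappa\ge0$, Eq. (8) gives (G) on all of $\mathcal F_{\rm ad}$ with $\mu=1/4$.

Now choose

$$
\bar f=f_b\Big(\frac12+\frac14\sum_{j\ge1}j^{-2}\sin(2^jt)\Big)\qquad\text{for }t<\pi .
$$

Then $u_d$ is independent of $x$ and is $C^1$ on $[0,\pi]$ and on $[\pi,4]$.

Let $k=2^j$ and $\nu=k^{-2}$, and take all integrals over $\Omega\times(0,\pi)$. Equation (3) gives $|\int h\sin kt|\le Ck\|y\|$. Equation (5) gives $\|\partial_t(\varphi_\nu-\bar\varphi)\|\le C\|y\|$, so Eq. (6) yields $\|\partial_tf_\nu\|\le C\|y\|/\nu$ on this cylinder. Integration by parts then gives $|\int f_\nu\sin kt|\le C(k^{-1}+k\|y\|)$. Since $\int\bar f\sin kt=\pi f_b/(8j^2)$, we obtain

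$$
\|u_\nu-\bar u\|\ge\frac{c\sqrt\nu}{\log^2(1/\nu)}\qquad\text{for }\nu=4^{-j},\ j\text{ large}.
$$

Thus (G) alone gives no exponent above $1/2$.

## 2 Regularity of the Unregularized Control

We now assume slightly more smoothness than Example 1 provides.

**(D)** There are $\sigma\in(0,1)$ and finitely many times $0=t_0<t_1<\dots<t_J=T$ such that $u_d$ has finite $C^{2+\sigma,1+\sigma/2}$-norm on each slab $\Omega\times(t_{j-1},t_j)$. Moreover, $v_0,u_T\in C^\sigma(\bar\Omega)$.

Jumps in time, as in the pulse nucleation problem of Ref. [4], are allowed. The desired trajectory need not be compatible with the initial or boundary conditions.

### 2.1 The Switching Equation

Let $L=HH^*=\Delta^2-\partial_t^2$. Let $Q^d$ be the set of points $z$ for which $K_d(z)$ lies in one slab. Then $|Q\setminus Q^d|\le Cd$.

**Lemma 1.** *Under (D), there is a function $b$ such that every branch satisfies*

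$$
-Lp=a\bar f+b
\tag{10}
$$

*in each slab. For small $d$ and $z_0\in Q^d$, the functions $p$ and $a$ have Lipschitz constants at most $C/d$ on $K_{d/2}(z_0)$, and $\|b\|_{C^\sigma(K_{d/2}(z_0))}\le Cd^{-3}$.*

*Proof.* Apply $H$ to $w:=H^*\bar\varphi=\bar u-u_d-R'(\bar u)\bar\varphi-\mathcal M^*\bar\varphi$. This gives Eq. (10) with

$$
\begin{aligned}
b={}&-a\big(R(\bar u)+\alpha\bar v\big)-Hu_d+6\bar\varphi|\nabla\bar u|^2\\
&+2R''(\bar u)\nabla\bar u\cdot\nabla\bar\varphi-R'(\bar u)H\bar\varphi-H\mathcal M^*\bar\varphi .
\end{aligned}
\tag{11}
$$

Using $\Delta\bar\varphi=-\partial_t\bar\varphi-w$ and integrating by parts in time, we find

$$
H\mathcal M^*\bar\varphi=\alpha\gamma\big(e^{-\beta(T-t)}\bar\varphi(T)-2\bar\varphi\big)+\mathcal M^*(2\beta\bar\varphi+w).
$$

The functions $\bar u,\bar\varphi,H\bar u,H^*\bar\varphi$ are bounded. On $K_{3d/4}(z_0)$, interior estimates therefore bound the Lipschitz constants of $\bar u,\bar\varphi$ by $C/d$ and the $C^\sigma$-norms of their gradients by $Cd^{-1-\sigma}$. At the same spatial points and for all times, they give

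$$
|\nabla\bar u|\le C(d^{-1}+t^{-1/2}),\qquad|\nabla\bar\varphi|\le C(d^{-1}+(T-t)^{-1/2}).
$$

These bounds are integrable in time. By (D), the $C^\sigma$-norms of $\bar v$, $\bar\varphi(T)$, $\mathcal M^*\bar\varphi$, $w$, and $\mathcal M^*w$ on $K_{3d/4}(z_0)$ are thus at most $C/d$. The Schauder estimate gives $\|H\bar\varphi\|_{C^\sigma}\le Cd^{-2-\sigma}$ on $K_{d/2}(z_0)$. Inserting these bounds in Eq. (11) proves the claim. ∎

### 2.2 Decay of the Mean Oscillation

In this subsection, $p$ is any continuous function in $W^{2,1}_{2,\rm loc}$ for which $F:=-Lp$ is bounded. We write

$$
m(z,r)=\operatorname{osc}(F,K_r(z)),\qquad E(z,r)=r^{-4}\inf_P\Big(\frac1{|K_r|}\int_{K_r(z)}|p-P|^2\Big)^{1/2}.
$$

Here $P$ runs through the polynomials of parabolic degree at most four, where $t$ has degree two. Both quantities respect the scaling $p\mapsto r^{-4}p(rx,r^2t)$.

**Proposition.** *Suppose that $g_-\le F\le g_+$ in $K_2$ and that $F=g_\pm$ on $\{\pm p>0\}$. If $\|p\|_\infty\le B$ and $\|g_\pm\|_{C^\sigma}\le B$, then*

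$$
\int_{K_1}m(z,r)\,dz\le CBr^s,\qquad0<r\le1,
$$

*where $C$ and $s\in(0,\min\{1/4,\sigma/2\}]$ depend only on $N$ and $\sigma$.*

For second-order obstacle problems, nondegeneracy leads to porosity of the free boundary [13]. We follow this idea. Here, however, there is no comparison principle, and $g_\pm$ may vanish or change sign. We therefore prove a porosity statement for the oscillation of $F$.

We start with a representation formula. Let $G$ be the heat kernel, and let $\chi\in C_c^\infty(K_{1/2})$ be nonnegative and equal to one near the origin. Put

$$
G_\rho=\chi(x/\rho,t/\rho^2)\,G,\qquad\Gamma_\rho=G_\rho*G_\rho(-\,\cdot).
$$

Then $\Gamma_\rho\ge0$ is supported in $K_\rho$, and $\int\Gamma_\rho=C\rho^4$. Since $G_1\in L^{4/3}$, Young's inequality and scaling give $\|\Gamma_\rho\|=C\rho^{3-N/2}$. The difference $\Gamma_{2\rho}-\Gamma_\rho$ is smooth, because $G_{2\rho}-G_\rho$ is.

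Since $HG_\rho$ is the Dirac measure plus a smooth function, so is $L\Gamma_\rho$. Hence

$$
p=\Psi_\rho*p-\Gamma_\rho*F,
\tag{12}
$$

where $\Psi_\rho\in C_c^\infty(K_\rho)$ is the parabolic rescaling of a fixed kernel with integral one.

**Lemma 2.** *If $|p|,|F|\le1$ in $K_2$, then for $z\in K_1$ and $r=2^{-n}$, $n\ge1$,*

$$
E(z,r)\le C\sum_{j=1}^n2^{-j}m(z,2^jr)+Cr .
$$

*Proof.* Use Eq. (12) with $\rho=1/2$ and split

$$
\Gamma_{1/2}=\Gamma_r+\sum_{i=1}^{n-1}(\Gamma_{2^ir}-\Gamma_{2^{i-1}r}).
$$

Subtracting a constant from $F$ changes each convolution only by a constant. By the $L^2$-bound on $\Gamma_r$, the first term contributes at most $Cm(z,2r)$ to $E(z,r)$.

For $\rho=2^ir$, the derivatives of parabolic order $l\ge1$ of the $i$-th term are bounded on $K_r(z)$ by $C\rho^{4-l}m(z,2\rho)$. By Taylor's formula, this term contributes at most $C2^{-i}m(z,2\rho)$. In the same way, $\Psi_{1/2}*p$ contributes at most $Cr$. ∎

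The next lemma shows that a small solution vanishes on a smaller cube. Energy proofs of such results for higher-order equations go back to Bernis [14]. We use a De Giorgi iteration.

**Lemma 3.** *There is $c_0=c_0(N)>0$ with the following property. If $\lambda>0$, $pF\ge\lambda|p|$ in $K_1$, and $\|p\|_{L^2(K_1)}\le c_0\lambda$, then $p=0$ in $K_{1/2}$.*

*Proof.* We may take $\lambda=1$. Let $K^n=K_{1/2+2^{-n-1}}$ and $Y_n=\int_{K^n}p^2$. Choose a cutoff $\xi\in C_c^\infty(K^n)$ that equals one on $K^{n+1}$ and satisfies $|\nabla\xi|^2+|\Delta\xi|+|\partial_t\xi|\le C4^n$. Put $X=\|\xi^2H^*p\|$. Testing $Lp$ with $\xi^4p$ and $H^*p$ with $\xi^2p$ gives

$$
X^2+\int\xi^4|p|\le CX\big(2^n\|\xi\nabla p\|+4^nY_n^{1/2}\big),\qquad\|\xi\nabla p\|^2\le C\big(XY_n^{1/2}+4^nY_n\big).
$$

Young's inequality yields

$$
\|H^*(\xi^2p)\|^2+\int\xi^4|p|\le C16^nY_n .
$$

For compactly supported $w$, we have $\|H^*w\|^2=\|\partial_tw\|^2+\|\Delta w\|^2$. The embedding $H^1(\mathbb R^{N+1})\subset L^3$ thus gives $\|\xi^2p\|_{L^3}^2\le C16^nY_n$. By the Cauchy-Schwarz inequality,

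$$
Y_{n+1}\le\|p\|_{L^1(K^{n+1})}^{1/2}\|p\|_{L^3(K^{n+1})}^{3/2}\le C(16^nY_n)^{5/4}.
$$

Hence $Y_n\to0$ if $Y_0$ is small enough. ∎

**Lemma 4.** *There is $\lambda=\lambda(N)>0$, and for each $\Lambda\ge1$ an integer $k=k(N,\Lambda)\ge1$, such that the following holds. Let $m=m(0,1)>0$ and $E(0,1)\le\Lambda m$. Suppose that for some real numbers $A_\pm$,*

$$
A_--\lambda m\le F\le A_++\lambda m\ \text{ in }K_1,\qquad|F-A_\pm|\le\lambda m\ \text{ on }\{\pm p>0\}.
$$

*Then one of the cubes $K$ of radius $2^{-k}$ that tile $K_1$ satisfies $\operatorname{osc}(F,K)\le m/4$.*

*Proof.* Normalize $m=1$. It suffices to find a cube in $K_1$, with radius bounded below in terms of $N$ and $\Lambda$, on which the mean oscillation is at most $1/8$. For large $k$, the tiles inside it cover half of its volume, and one of them has the required property.

*Case 1: $\|p\|_{L^2(K_{1/2})}\le\varepsilon$.* If $A_-\le-2\lambda$ and $A_+\ge2\lambda$, then $pF\ge\lambda|p|$. For $\varepsilon\le c\lambda$, Lemma 3 gives $p=F=0$ in $K_{1/4}$.

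Otherwise, $F\ge-3\lambda$ throughout $K_1$ or $F\le3\lambda$ throughout $K_1$. For a cutoff $\xi$ between $K_{1/4}$ and $K_{1/2}$, we have $|\int\xi F|=|\int pL\xi|\le C\varepsilon$. The one-sided bound then gives $\int_{K_{1/4}}|F|\le C(\varepsilon+\lambda)$. We fix $\lambda\le1/8$ and $\varepsilon$, depending only on $N$, so that $K_{1/4}$ is a suitable cube in both situations.

*Case 2: $\|p\|_{L^2(K_{1/2})}>\varepsilon$.* We claim that $p$ has no zero in some cube whose radius is bounded below. There $p$ has one sign, so the mean oscillation of $F$ is at most $\lambda$.

If the claim fails, there are functions $p_n$ satisfying the hypotheses that have a zero in every cube of radius $1/n$ in $K_1$. Renormalize them so that $\|p_n\|_{L^2(K_{1/2})}=1$. Then $m_n\le1/\varepsilon$ and $E_n\le\Lambda/\varepsilon$.

By equivalence of norms on polynomials, $p_n$ is bounded in $L^2(K_1)$. Since $\int\xi F_n$ and $m_n$ are bounded, $F_n$ is bounded in $L^1(K_1)$. Equation (12) gives

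$$
\|p_n-\Psi_\rho*p_n\|_{L^2(K_{1/2})}\le C\rho^{3-N/2}.
$$

A subsequence therefore converges in $L^2(K_{1/2})$ to some $p_\infty\ne0$. By symmetry, we may assume that $\{p_\infty<0\}$ has positive measure.

The measure of $\{p_n<0\}$ is then bounded below. The $L^1$-bound on $F_n$ shows that $A_{-,n}$ is bounded, and hence $F_n\ge-C$ in all of $K_1$. Since $\Gamma_\rho\ge0$, Eq. (12) gives

$$
p_n\le\Psi_\rho*p_n+C\rho^4 .
$$

Take a Lebesgue point at which $p_\infty<0$, and fix $\rho$ so small that $\Psi_\rho*p_\infty+C\rho^4<0$ there. The convolutions converge uniformly near this point. Thus $p_n<0$ in a fixed neighborhood for large $n$, which is a contradiction. ∎

*Proof of the Proposition.* Take $B=1$ and $r_n=2^{-n}$, and define

$$
I_n=\int_{K_1}m(z,r_n)^{1/2}\,dz .
$$

Let $\Lambda$ be chosen below, and let $k$ be given by Lemma 4. For $n\ge1$, call $z$ *good* if $m=m(z,r_n)$ satisfies $E(z,r_n)\le\Lambda m$ and $r_n^\sigma\le\lambda m$. At a good point, Lemma 4 applies after rescaling, with $A_\pm=g_\pm(z)$.

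Tile $K_{r_n}(z)$ by $M=2^{k(N+2)}$ cubes of radius $r_{n+k}$, with mean oscillations $m_i$. The average of the $m_i$ is at most $m$. In view of the identity

$$
\sqrt x=\tfrac12(1+x)-\tfrac12(1-\sqrt x)^2,
$$

the average of the $\sqrt{m_i}$ is at most $\sqrt m$ at every point. At a good point it is at most $(1-\vartheta)\sqrt m$, where $\vartheta=1/(8M)$. At the remaining points,

$$
\sqrt m\le\Lambda^{-1/2}E(z,r_n)^{1/2}+Cr_n^{\sigma/2}.
$$

Now integrate over $z\in K_1$. The centers of the tiles are fixed translates of $z$ by at most $r_n$, and such a shift changes the integral by at most $Cr_n$. Using Lemma 2, we obtain

$$
I_{n+k}\le(1-\vartheta)I_n+\vartheta C_1\Lambda^{-1/2}\sum_{j=1}^n2^{-j/2}I_{n-j}+C2^{-n\sigma/2},
$$

where $C_1$ depends only on $N$.

Choose $\Lambda$ so that $C_1\Lambda^{-1/2}\sum_{j\ge1}2^{-j/4}\le1/4$. This fixes $k$ and $\vartheta$. Then choose $0<s\le\min\{1/4,\sigma/2\}$ with $2^{-ks}\ge1-\vartheta/2$. If $I_i\le C_22^{-is}$ for $i\le n$ and $C_2\ge4C/\vartheta$, then

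$$
I_{n+k}\le(1-\vartheta/2)\,C_22^{-ns}\le C_22^{-(n+k)s}.
$$

Enlarging $C_2$ to cover $I_0,\dots,I_k$, we get $I_n\le C_22^{-ns}$ by induction. Since $m\le1$, we have $m\le\sqrt m$, and the claim follows for dyadic radii. Any other radius is compared with the next larger dyadic one. ∎

### 2.3 Regions of Small or Negative Curvature

The Proposition controls $\bar f$ only where the coefficient $a$ in Eq. (10) is positive. Elsewhere we use (G). The next lemma is a quantitative analogue of the classical generalized Legendre-Clebsch condition for singular controls.

**Lemma 5.** *Assume (G) and (D). Let $z_0\in Q^d$ satisfy $a(z_0)\le\mu/2$, and put $\rho=d^{10}$ and $\tau=d\rho^{N+2}$. Suppose that a branch is valid on $K_{2\rho}(z_0)$, and let $Z=K_{2\rho}(z_0)\cap\{|p|\le d^{44}\}$. If $d$ is small, independently of $z_0$, then*

$$
\min\Big\{\int_Z(f_+-\bar f),\ \int_Z(\bar f-f_-)\Big\}\le\tau .
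$$

*Proof.* Suppose that both integrals exceed $\tau$. Choose a hyperplane $x_1=\ell$ that bisects the first integral. One of its sides carries at least half of the second. Hence there is a function $h$, supported in $Z$, nonnegative on one side and nonpositive on the other, with

$$
f_-\le\bar f+h\le f_+\ \text{ on }Z,\qquad\int h=0,\qquad\int|h|=\tau .
$$

Since $h$ is bounded, a strip $|x_1-\ell|<cd\rho$ carries at most half of $\int|h|$. Therefore $|\int(x_1-\ell)h|\ge cd\rho\tau$.

Let $Y=G*h$. Testing $HY=h$ with $x_1-\ell$ times a cutoff at scale $\rho$ gives

$$
\|Y\|_{L^2(K_{4\rho}(z_0))}\ge cd\tau\rho^{1-N/2}.
\tag{13}
$$

Let $U=K_{d^2}(z_0)$, and let $\xi$ be a cutoff in $U$ that equals one on $K_{d^2/2}(z_0)$. Since $\int h=0$, we have $|Y|+d^2|\nabla Y|\le C\tau\rho\,d^{-2N-2}$ on $U\setminus K_{d^2/2}(z_0)$. Together with Eq. (13), this gives

$$
\|H(\xi Y)-h\|_{L^1(0,T;L^2)}\le C\tau\rho\,d^{-N-2}\le Cd^{4N-3}\|\xi Y\|\le Cd\|\xi Y\| .
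$$

Moreover, $\|\xi Y\|_{L^1(0,T;L^2)}\le Cd^2\|\xi Y\|$.

Let $y=u_{\bar f+h}-\bar u$. Applying Eq. (4) to $y-\xi Y$ gives $\sup_t\|(y-\xi Y)(t)\|\le Cd\|\xi Y\|$. For small $d$, it follows that

$$
\|y\|\ge\tfrac12\|\xi Y\|,\qquad\|y\|_{L^2(Q\setminus U)}+\|y(T)\|\le Cd\|y\| .
$$

By Lemma 1, $a\le\mu/2+Cd$ on $U$. As $d\to0$, the perturbation $h$ tends to zero in every $L^q$ with $q<\infty$, so $\|y\|_\infty\to0$. Thus (G) and Eq. (8) imply

$$
\mu\|y\|^2\le d^{44}\tau+\big(\mu/4+o(1)\big)\|y\|^2 .
$$

On the other hand, Eq. (13) gives $\|y\|^2\ge cd^2\tau^2\rho^{2-N}=cd^{43}\tau$. These bounds are incompatible for small $d$. ∎

### 2.4 Convergence Rates for Vanishing Tikhonov Parameter

**Theorem 2.** *There is $\theta=\theta(N,\sigma)>0$ such that (G) and (D) imply $\omega(r)\le Cr^{8\theta}$ for small $r$. Consequently, for small $\nu$,*

$$
\|u_\nu-\bar u\|+\|v_\nu-\bar v\|+\sqrt{c_T}\,\|(u_\nu-\bar u)(T)\|\le C\nu^{1/2+\theta},\qquad\|f_\nu-\bar f\|\le C\nu^\theta .
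$$

*Proof.* Let $s$ be the exponent in the Proposition, and put $l=10+41/s$. For small $r$, set $d=r^{1/l}$ and $\rho=d^{10}$. Cover $Q^d$ with bounded overlap by cubes $K_\rho(z_0)$, $z_0\in Q^d$. By Lemma 1, $\bar\varphi$ varies by at most $Cd^9$ on $K_{2\rho}(z_0)$, so some branch is valid there. We claim that

$$
\frac1{|K_\rho|}\int_{K_\rho(z_0)}\operatorname{osc}(\bar f,K_r(z))\,dz\le Cd .
\tag{14}
$$

Suppose first that $a(z_0)>\mu/2$. Then $a\ge\mu/4$ on $K_{2\rho}(z_0)$. By Eqs. (7) and (10), the Proposition applies after rescaling, with $g_\pm=af_\pm+b$ and $B\le C\rho^{-4}=Cd^{-40}$. Lemma 1 also gives

$$
\operatorname{osc}(\bar f,K_r(z))\le C\operatorname{osc}(Lp,K_r(z))+Cd^{-3}r^\sigma .
$$

The left side of Eq. (14) is thus at most $Cd^{-40}(r/\rho)^s+Cd^{-3}r^\sigma\le Cd$.

Suppose next that $a(z_0)\le\mu/2$. By Lemma 5, we may assume $\int_Z(\bar f-f_-)\le\tau$, the other case being symmetric. Define

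$$
g=f_-+(f_+-f_-)\operatorname{Proj}_{[0,1]}(d^{-44}p).
$$

By Eq. (7), $g=\bar f$ on $K_{2\rho}(z_0)\setminus Z$, and $f_-\le g\le\bar f$ on $Z$. Hence $\int_{K_{2\rho}(z_0)}|\bar f-g|\le\tau$. The Lipschitz constant of $g$ is at most $Cd^{-45}$. The left side of Eq. (14) is therefore at most $C(d+d^{-45}r)\le Cd$.

Summing Eq. (14) and using $|Q\setminus Q^d|\le Cd$, we get $\omega(r)\le Cr^{1/l}$. Theorem 1 gives the rates with $\theta=1/(8l)$. Finally, Eq. (2) implies $\|v_\nu-\bar v\|\le C\|u_\nu-\bar u\|$. ∎

## 3 Limits of the Convergence Rate

### 3.1 Junctions with a Singular Region

On an open set where $p=0$ and $a>0$, Eq. (10) determines the singular control $\bar f=-b/a$. If this value lies strictly between $f_-$ and $f_+$, a spatial edge of the singular region prevents fast convergence.

**Theorem 3.** *Assume (G) and (D). Let $S$ be a compact segment in one slab, parallel to a spatial coordinate axis, on which a branch is valid and*

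$$
af_-+b<0<af_++b .
\tag{15}
$$

*Suppose that $p$ vanishes in a neighborhood of one endpoint of $S$ and is nonzero at the other. Then*

$$
\liminf_{\nu\to0}\ \nu^{-5/8}\|u_\nu-\bar u\|>0 .
$$

*Proof.* Let $y=u_\nu-\bar u$ and $r=\nu^{1/4}$. Suppose that $\|y\|^2=o(\nu r)$ along a sequence $\nu\to0$. Fix a small compact neighborhood $V$ of $S$ on which the branch is valid and Eq. (15) holds.

*Step 1: Selection of a cube.* Small transversal translates of $S$, including translates in time, have the same endpoint properties. On each of them, start at the singular endpoint and let $z$ be the last point for which $p\equiv0$ on $K_r(z)$. Then $p\not\equiv0$ on $K_{2r}(z)$. A grid of translates gives at least $cr^{-N-1}$ disjoint cubes $K_{8r}(z)\subset V$ of this kind. Their union $V_r$ has measure at least $cr$.

The difference $\Phi=\varphi_\nu-\bar\varphi$ solves the adjoint equation at $\bar u$ with a right-hand side bounded by $C|y|$ and with terminal value $c_Ty(T)$. Write $\Phi=\Phi_1+\Phi_2$, where $\Phi_1$ carries the right-hand side and $\Phi_2$ the terminal value. Then $\|\Phi_1\|_{W^{2,1}_2(V)}\le C\|y\|$.

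The $L^2$-$L^\infty$ estimate for the Neumann heat semigroup and Gronwall's inequality give

$$
\|\Phi_2(t)\|_\infty\le Cc_T(T-t)^{-N/4}\|y(T)\| .
$$

This bound is integrable in time, so it also controls $\mathcal M^*\Phi_2$. By Theorem 2, $\|\Phi_2\|_{W^{2,1}_q(V)}\le C_q\nu^{1/2+\theta}$ for every $q<\infty$. For large $q$, Hölder's inequality now yields

$$
\int_{V_r}\big(y^2+(\mathcal My)^2+|\partial_t\Phi|^2+|\nabla^2\Phi|^2\big)\le C\|y\|^2+C\nu^{1+2\theta}|V_r|^{1-2/q}=o(\nu|V_r|).
$$

We select one of the cubes on which the mean of this integrand is $o(\nu)$.

*Step 2: Rescaling.* Map the selected cube to $K_8$, and put $P_\nu=p/\nu$ and $W_\nu=-\Phi/\nu$ in the new variables. Then $\partial_tW_\nu$, $\nabla^2W_\nu$, and $y/r^2$ tend to zero in $L^2(K_8)$. By Poincaré's inequality, $W_\nu-\ell_\nu\to0$ in $L^2$ for some affine functions $\ell_\nu(x)$. By Eq. (3), the rescaled difference $f_\nu-\bar f$ tends to zero in distributions.

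The functions $LP_\nu$ are uniformly bounded. Lemma 2, applied to $p$ on a cube of fixed size, gives $E(z,8r)\le C$. Since $P_\nu=0$ on $K_1$, equivalence of norms on polynomials shows that $P_\nu$ is bounded in $L^2(K_8)$.

By Eq. (12), a subsequence of $P_\nu$ converges uniformly on $K_4$ to a continuous function $P$, which vanishes on $K_1$. Since $P_\nu\not\equiv0$ on $K_2$, Lemma 3 and Eq. (15) give $\|P_\nu\|_{L^2(K_4)}\ge c$. Hence $P\not\equiv0$.

*Step 3: The limit.* Interior equicontinuity and $L^2$-convergence show that $\varphi_\nu\to\bar\varphi$ uniformly on $V$. Equation (6) therefore becomes

$$
f_\nu=\operatorname{Proj}_{[f_-,f_+]}(P_\nu+W_\nu).
$$

Along a subsequence, this converges almost everywhere in $K_4$ to a function $g$. If $\ell_\nu$ diverges in norm, $g$ takes only the values $f_\pm$. Otherwise, $g=\operatorname{Proj}_{[f_-,f_+]}(P+\ell)$ with $\ell$ affine. By Step 2, $g$ is also the weak limit of the rescaled $\bar f$.

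On $K_1$, the rescaled $\bar f=-b/a$ tends, along a subsequence, to a constant $f_*\in(f_-,f_+)$. This excludes the first alternative and forces $\ell\equiv f_*$.

By continuity of $P$, there is a ball on which $P$ has a strict sign and $f_-<P+f_*<f_+$. On this ball, $g$ lies strictly between $f_-$ and $f_+$. By Eq. (7), however, the rescaled $\bar f$ tends there to $f_-$ or $f_+$. This is a contradiction. ∎

### 3.2 Example 2: A Control of Bounded Variation with Exact Rate 5/8

Use the construction of Eq. (9). For $t<\pi$, let $\bar f=f_b/3$ for $x<1/2$ and $\bar f=2f_b/3$ for $x>1/2$. Theorem 1 gives $\|u_\nu-\bar u\|\le C\nu^{5/8}$.

For the lower bound, repeat the proof of Theorem 3 with disjoint cubes centered on $\{x=1/2,\ 1<t<2\}$. Here $P_\nu=0$ and $\Phi_2=0$, so (D) is not needed. The limit $g$ would be a step function with two values in $(f_-,f_+)$. Neither alternative in Step 3 allows this. Hence

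$$
c\nu^{5/8}\le\|u_\nu-\bar u\|\le C\nu^{5/8},
$$

and the rate in Theorem 1 for controls of bounded variation is sharp.

### 3.3 Example 3: Failure of the Linear Rate for a Constant Desired Trajectory

Consider the Schlögl model on $\Omega=(0,1)$. Choose a constant $u_*$ with $f_*:=R(u_*)\in(0,f_b)$ and a nonzero function $\chi\in C_c^\infty(\mathbb R)$ with $\chi\ge0$. The task is to remove a smooth bump:

$$
u_d=u_T=u_*,\qquad u_0(x)=u_*+T^{7/8}\chi\Big(\frac{x-1/2}{\sqrt T}\Big).
$$

We allow any $0\le c_T\le T$ and $0\le\kappa\le T^3$. We show that Theorem 3 applies to a global solution $\bar f$ when $T$ is small. In this verification, constants do not depend on $T$.

Every admissible control satisfies $|u_f-u_*|\le CT^{7/8}$, so $|\bar\varphi|\le CT^{15/8}$ and $a=1+o(1)$ as $T\to0$. By Eq. (8), (G) holds on all of $\mathcal F_{\rm ad}$. Moreover, the second derivative of the smooth part of $J_0$ is at least $\frac12\|\eta\|^2+c_T\|\eta(T)\|^2$ in every direction, where $\eta$ is the linearized state. Thus the second-order condition holds without restriction to a critical cone.

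On $Q'=(1/8,7/8)\times(T/8,7T/8)$, interior estimates at scale $\sqrt T$ give

$$
|\nabla\bar u|\le CT^{3/8},\qquad|\nabla\bar\varphi|\le CT^{11/8},\qquad|H\bar\varphi|\le CT^{7/8}.
$$

By Eq. (11), $b=-f_*+o(1)$ there. Hence Eq. (15) holds on $Q'$ for the branch $p=-\bar\varphi-\kappa$. Since $\bar f=f_b$ where $p>0$ and $\bar f\le0$ where $p<0$, we also have $-pLp\ge c|p|$ on $Q'$.

Next we locate a singular region. Comparison with the constant control $f_*$ gives

$$
J_0(\bar f)\le CT\|u_0-u_*\|^2+C\kappa T\le CT^{13/4}.
$$

The energy estimate for Eq. (5) then yields

$$
\sup_t\|p(t)\|^2\le CTJ_0(\bar f)+C\kappa^2\le CT^{17/4}.
$$

Place at least $cT^{-1/2}$ disjoint cubes of radius $\rho=\sqrt T/2$ in $Q'\cap\{x<3/8\}$, centered on the line $t=T/2$. On one of them, the mean of $p^2$ is at most $CT^{17/4}=o(\rho^8)$. By Lemma 3, $p$ vanishes on the concentric cube of radius $\rho/2$.

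Since $H\bar u$ is bounded, Duhamel's formula gives $\bar u(1/2,T/2)-u_*\ge cT^{7/8}-CT$. If $p$ vanished near this point, Eq. (5) would give $|\bar u-u_*|=\kappa|R'(\bar u)|\le CT^3$ there. Thus $p\ne0$ at points arbitrarily close to $(1/2,T/2)$.

Join such a point to the singular cube by a segment parallel to the $x$-axis. If $\kappa>0$, shorten the segment so that $|p|<\kappa$ on it while $p\ne0$ at its end. This makes the branch valid. For each sufficiently small fixed $T$, Theorems 2 and 3 now give

$$
c\nu^{5/8}\le\|u_\nu-\bar u\|_{L^2(Q)}\le C\nu^{1/2+\theta}
$$

for all small $\nu$. In particular, $\|u_\nu-\bar u\|/\nu\to\infty$, although all data are smooth.

## 4 Conclusion

For piecewise smooth desired trajectories, quadratic growth implies an algebraic convergence rate for the optimal controls and an exponent above $1/2$ for the states. No knowledge of the switching structure is required. Example 1 shows that the Hölder exponent in (D) cannot be set to zero.

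The linear rate suggested in Refs. [3,4] fails at nondegenerate spatial junctions with a singular region. This does not contradict the computations reported there. Particular problems can converge linearly [5–9], and a fixed grid eventually cannot resolve the length scale $\nu^{1/4}$ responsible for the lower bound.

Our exponent $\theta$ is small and, because Lemma 4 uses compactness, not explicit. The best general exponent for the states lies in $(1/2,5/8]$. We have proved that it equals $5/8$ for controls of bounded variation, but whether (G) and (D) always give this value remains open. Tracking of the inhibitor, and observation or control on only part of $Q$, are not covered.

## References

1. J. Löber, H. Engel, Controlling the position of traveling waves in reaction-diffusion systems. Phys. Rev. Lett. **112**, 148305 (2014)
2. E. Casas, C. Ryll, F. Tröltzsch, Sparse optimal control of the Schlögl and FitzHugh-Nagumo systems. Comput. Methods Appl. Math. **13**, 415 (2013)
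3. E. Casas, C. Ryll, F. Tröltzsch, Second order and stability analysis for optimal sparse control of the FitzHugh-Nagumo equation. SIAM J. Control Optim. **53**, 2168 (2015)
4. C. Ryll, J. Löber, S. Martens, H. Engel, F. Tröltzsch, Analytical, optimal, and sparse optimal control of traveling wave solutions to reaction-diffusion systems. arXiv:1507.08133
5. D. Wachsmuth, G. Wachsmuth, Regularization error estimates and discrepancy principle for optimal control problems with inequality constraints. Control Cybernet. **40**, 1125 (2011)
6. N. von Daniels, Tikhonov regularization of control-constrained optimal control problems. arXiv:1704.05797
7. F. Pörner, D. Wachsmuth, Tikhonov regularization of optimal control problems governed by semi-linear partial differential equations. arXiv:1705.01427
8. E. Casas, A. Domínguez Corella, N. Jork, New assumptions for stability analysis in elliptic optimal control problems. arXiv:2205.03813
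9. A. Domínguez Corella, N. Jork, V.M. Veliov, On the solution stability of parabolic optimal control problems. arXiv:2209.08925
10. O.A. Ladyzhenskaya, V.A. Solonnikov, N.N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type* (AMS, Providence, 1968)
11. E. Casas, M. Mateos, Critical cones for sufficient second order conditions in PDE constrained optimization. arXiv:1905.05422
12. B. Hofmann, Approximate source conditions in Tikhonov-Phillips regularization and consequences for inverse problems with multiplication operators. Math. Methods Appl. Sci. **29**, 351 (2006)
13. L. Karp, T. Kilpeläinen, A. Petrosyan, H. Shahgholian, On the porosity of free boundaries in degenerate variational inequalities. J. Differential Equations **164**, 110 (2000)
14. F. Bernis, Compactness of the support for some nonlinear elliptic problems of arbitrary order in dimension N. Comm. Partial Differential Equations **9**, 271 (1984)
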